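\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}

\title{\sc Singular elliptic problems with convection of arbitrary growth:
sharp conditions on the weight and rigidity of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of
$-\Delta u\pm p(d(x))g(u)=\la f(x,u)+\mu|\nabla u|^a$ which vanish on the boundary of a smooth bounded domain $\Om$. Here $d$ is the distance to $\pO$, the weight $p$ may be singular, $g$ blows up at the origin and $f$ is sublinear. Dupaigne, Ghergu and R\u adulescu found solvability criteria for $a\le2$. We treat all $a>0$ and both signs of $\mu$. For $a>2$, three of the four criteria change, and one of them depends on the shape of $\Om$. Namely, for the plus sign, $\mu>0$ and $f=f(u)$, the problem in a ball is solvable for some $\la$ if and only if $\int_0^1p^{1/a}<\infty$, however singular $g$ may be. On the other hand, if $\int_0^1pg=\infty$ and $p,g$ satisfy a regular variation hypothesis, then no domain other than a ball carries a solution.
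\end{abstract}

\section{Introduction}

Let $\Om$ be a bounded connected open subset of $\RR^N$, $N\ge2$, with $C^\infty$ boundary, and let $d(x)={\rm dist}(x,\pO)$. This paper deals with the solvability of
\[
\begin{cases}
-\Delta u\pm p(d(x))g(u)=\la f(x,u)+\mu|\nabla u|^a&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\pO,
\end{cases}\tag*{$(P)^\pm$}
\]
where $\la>0$, $\mu\in\RR$ and $a$ is any positive number. Solutions are classical, that is, they belong to $C^2(\Om)\cap C(\overline\Om)$. Our standing assumptions are the following.
\begin{itemize}
\item $g\in C^1(0,\infty)$ is positive and decreasing, and $g(0+)=\infty$.
\item $f:\overline\Om\times[0,\infty)\to[0,\infty)$ is locally H\"older continuous. For $s>0$, $f(x,s)$ is positive and nondecreasing in $s$, while $f(x,s)/s$ is nonincreasing and tends to $0$ as $s\to\infty$, uniformly in $x$.
\item $p$ is positive, nonincreasing and locally H\"older continuous on $(0,\infty)$.
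\end{itemize}

Continuing the work in \cite{gr1,gr2}, Dupaigne, Ghergu and R\u adulescu \cite{dgr} asked which weights are admissible when $0<a\le2$. They proved that
\begin{equation}\label{c1}
\int_0^1p(t)g(t)\,dt<\infty
\end{equation}
is necessary for $(P)^+$, and that it is sufficient for large $\la$ if $\mu=-1$, or if $\mu=1$ and $a<1$. For $(P)^-$ their criterion is
\begin{equation}\label{c2}
\int_0^1tp(t)\,dt<\infty.
\end{equation}
Later papers on problems of the type $(P)^-$, such as \cite{lz,wan,le}, treat other weights or operators and give precise boundary behavior, still with at most natural growth in the gradient. Superquadratic equations with a prescribed source are studied in \cite{lions,ll,clp,dp,fps}; see also \cite{nik} for recent work on the boundary behavior of the gradient. We do not know of published solvability criteria for $(P)^\pm$ with $a>2$.

For $a>1$ we write $a'=a/(a-1)$ and $\theta=(a-2)/(a-1)$. Beyond quadratic growth two further conditions appear:
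\begin{equation}\label{c3}
\int_0^1p(t)^{1/a}\,dt<\infty,
\end{equation}
\begin{equation}\label{c4}
\sup_{0<t<1}t^{a'}p(t)g(t^\theta)<\infty.
\end{equation}
Each entry of the following table is necessary and sufficient for the existence of a solution for some $\la>0$ and some $\mu$ of the indicated sign. The first column comes from \cite{dgr}, and the other two are proved here.
\begin{center}
\begin{tabular}{c|c|c|c}
&$a\le2$ or $\mu=0$&$a>2$, $\mu<0$&$a>2$, $\mu>0$\\ \hline
$(P)^+$&\eqref{c1}&\eqref{c1}&\eqref{c3} if $\Om$ is a ball, \eqref{c1} otherwise\\
$(P)^-$&\eqref{c2}&\eqref{c3}&\eqref{c4}
\end{tabular}
\end{center}
We also prove that \eqref{c1} is sufficient for $(P)^+$, with a suitable $\la$, for \emph{every} $\mu>0$ when $1\le a\le2$. This range is not covered by \cite[Theorem 2.2]{dgr}.

The upper right entry is our main result (Theorems \ref{tball} and \ref{trig}), and it is the only one with additional hypotheses. There we take $f=f(u)$. To exclude domains other than balls we also assume that $p$ is $C^1$ near the origin and that
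\[
\lim_{t\to0^+}\frac{-tp'(t)}{p(t)}=\alpha\in[0,a),\qquad
\lim_{s\to0^+}\frac{-sg'(s)}{g(s)}=\beta\in[0,\infty).\tag*{$(R)$}
\]
Since $p(t)=t^{-\alpha}$ violates \eqref{c3} when $\alpha\ge a$, the classification is complete for pure powers. We do not know whether $(R)$ can be removed.

The shape of $\Om$ matters because $(P)^+$ becomes overdetermined when \eqref{c1} fails. In that case no smooth function can touch $u$ from above on $\pO$. Thus $-u$ satisfies the state constraint condition of Lasry and Lions \cite{ll} in addition to the Dirichlet condition. A Serrin type theorem in which an infinite boundary slope is \emph{prescribed} was recently obtained, for a different class of operators, in \cite{pv}.

We use the moving planes of Serrin \cite{serrin} and Gidas, Ni and Nirenberg \cite{gnn}. To start them we prove a sharp gradient bound in the spirit of Modica \cite{modica} and then rescale at the boundary, as is done in \cite{fps} for bounded sources. Serrin's corner lemma does not apply, since $\nabla u$ and the coefficients of the linearized equation are unbounded. We replace it by a lower bound for the reflected difference and by a continuous deformation of the reflection, a device reminiscent of \cite{caf}.

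Section 2 is devoted to $(P)^+$: we prove nonexistence, then existence, and then rigidity. Section 3 treats $(P)^-$ and closes with the case of pure powers.

\section{The problem $(P)^+$}

The letters $c,C$ denote positive constants which may change from line to line. Near $\pO$ we extend $d$ as the signed distance, which is smooth. For $m\ge0$ let $\rho_m\in C^2(\overline\Om)$ solve
\[
-\Delta\rho_m=m|\nabla\rho_m|+c_m\ \text{ in }\Om,\qquad\rho_m=0\ \text{ on }\pO.
\]
It exists by the Leray--Schauder theorem and the estimates for linear equations with bounded drift. We take the constant $c_m>0$ so small that $\rho_m\le d$. By Hopf's lemma, $\rho_m\ge cd$ in $\Om$ and $|\nabla\rho_m|\ge c$ near $\pO$. We write $\rho=\rho_0$.

\subsection{Nonexistence results}

\begin{theorem}\label{tnon}
Suppose that $(P)^+$ has a solution.
\begin{enumerate}
\item[\rm(i)] If $a\le2$ or $\mu\le0$, then \eqref{c1} holds.
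\item[\rm(ii)] If $a>2$ and $\mu>0$, then \eqref{c3} holds.
\end{enumerate}
\end{theorem}

Part (i) also follows from \cite[Theorem 2.1]{dgr}. We derive it from a local statement, valid for all $a$ and $\mu$, which is needed later.

\begin{lem}\label{ltouch}
Assume that \eqref{c1} fails and that $u$ solves $(P)^+$. If $\phi$ is $C^2$ near $x_0\in\pO$, then $u-\phi$ has no local maximum relative to $\overline\Om$ at $x_0$.
\end{lem}

\begin{proof}
Suppose the contrary. Since $u=0$ on $\pO$, the vector $\nabla\phi(x_0)$ is normal to $\pO$. Hence $u\le Ld+L|x-x_0|^2$ in $\Om\cap B_{2r}(x_0)$ for some $L,r>0$. Let $3\delta\le r^2$ and let $z\in\pO$ satisfy $|z-x_0|^2\le\delta$. In $D=\{0<d<\delta\}\cap B_r(z)$ we have $u\le3L\delta+2L|x-z|^2$. Therefore
\[
\psi=4L(2d-d^2/\delta)+3L|x-z|^2
\]
dominates $u$ on $\partial D$. At an interior maximum of $u-\psi$ we would have
$-\la f\le\Delta\psi+\mu|\nabla\psi|^a\le C-8L/\delta$, which is impossible for small $\delta$. So $u\le\psi$ in $D$. Taking for $z$ the projection of $x$ on $\pO$, and reducing $r$, we obtain $u\le Kd$ in $\Om\cap B_r(x_0)$ for some $K\ge1$.

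The function $k(t)=p(t)g(Kt)\ge p(Kt)g(Kt)$ tends to infinity at $0$ and is not integrable there. Hence, for every small $\delta$, there is $\Phi\in C^2[0,\delta]$ with
\[
\Phi(0)=0,\quad\Phi'(0)=-1,\quad0\le\Phi''\le k/2,\quad\Phi'=2K+1\text{ on }[\delta/2,\delta].
\]
Then $\Phi\ge-\delta$ and $\Phi(\delta)\ge K\delta$. For small $\delta$, the function $\psi=\Phi(d)+|x-x_0|^2$ dominates $u$ on the boundary of $\{0<d<\delta\}\cap B_r(x_0)$. At an interior maximum of $u-\psi$ we would have $k(d)\le k(d)/2+C$, with $C$ independent of $\delta$. Thus $u\le\psi$ for small $\delta$. This is absurd, because $\psi<0$ on the inner normal close to $x_0$.
\end{proof}

\begin{lem}\label{lroot}
Let $a>2$. If a bounded function $w\in C^2(\Om)$ satisfies $-\Delta w+C|\nabla w|^a\ge cp(d)-C$ in $\Om$, then \eqref{c3} holds.
\end{lem}

\begin{proof}
Otherwise $p$ is unbounded, so the right-hand side exceeds $cp(d)/2$ in a strip $\{d\le\delta\}$. Put $t_j=2^{-j}$ and $q_j=p(t_j)^{1/a}$. Then $\sum t_jq_j=\infty$. The terms with $t_jq_j^{a-1}<1$ are less than $t_j^\theta$, so the series still diverges over
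$J=\{j:\ t_j<\delta,\ t_jq_j^{a-1}\ge1\}$.

Fix $0\le\chi\in C_c^\infty(1/2,1)$ with integral one. For finite sets $J_1,J_2\subset J$ with $\min J_1>\max J_2$, let
\[
\Phi'(t)=\eta\sum_{j\in J_1}q_j\chi(t/t_j)-\eta\sum_{j\in J_2}q_j\chi(t/t_j).
\]
For $j\in J$ we have $q_j/t_j\le q_j^a\le p$ on $(t_j/2,t_j)$. Hence $|\Delta\Phi(d)|+C|\Phi'(d)|^a<cp(d)/2$ for a small $\eta$ independent of $J_1,J_2$. Choose $J_2$ and then $J_1$ so that both sums $\eta\sum_{J_i}t_jq_j$ exceed the oscillation of $w$. For small $\ep$, the minimum of $w-\Phi(d)$ over $\{\ep\le d\le\delta\}$ is then attained in the interior. This contradicts the two differential inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tnon}]
In case (i), $\mu|\xi|^a\le K(1+|\xi|^2)$ for some $K>0$. Hence $-\Delta(e^{Ku}-1)\le C$, and the maximum principle gives
\begin{equation}\label{lin}
u\le C\rho\quad\text{in }\Om.
\end{equation}
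Now apply Lemma \ref{ltouch}. In case (ii), apply Lemma \ref{lroot} to $w=-u$.
\end{proof}

\subsection{Existence results}

We first record three tools which do not require quadratic growth. The first is a version, for bounded data, of an estimate of Lions \cite{lions}, and we prove it by the method of \cite{pqs}. The second uses the classical doubling of variables (cf.\ \cite{il}).

\begin{lem}\label{lgrad}
Let $a>1$, $\mu\ne0$ and $|\Delta u+\mu|\nabla u|^a|\le M$ in $B_r(x)$, where $u\in C^2$. Then
$|\nabla u(x)|\le C(r^{-1/(a-1)}+M^{1/a})$ with $C=C(N,a,\mu)$.
\end{lem}

\begin{proof}
Reduce $r$ so that $M\le r^{-a'}$ and consider $r^{-\theta}u(x+r\,\cdot)$. It then suffices to treat $B_1(0)$, $M=1$ and $u\in C^1(\overline B_1)$. Suppose that $M_n=\max(1-|x|)|\nabla u_n|^{a-1}\to\infty$, the maximum being attained at $x_n$. With $Q_n=|\nabla u_n(x_n)|$, put
\[
v_n(y)=Q_n^{a-2}\big(u_n(x_n+Q_n^{1-a}y)-u_n(x_n)\big),\qquad|y|\le M_n/2.
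\]
Then $|\nabla v_n|^{a-1}\le2$, $|\nabla v_n(0)|=1$ and $|\Delta v_n+\mu|\nabla v_n|^a|\le Q_n^{-a}$. A subsequence converges in $C^1_{\rm loc}$ to a nonconstant classical solution of $\Delta v+\mu|\nabla v|^a=0$ in $\RR^N$. But every such solution is constant, by \cite{lions}.
\end{proof}

\begin{lem}\label{llip}
Let $D$ be a bounded open set of diameter $R$, let $H$ be any function on $\RR^N$, and let $M>0$. Suppose that $u\in C^2(D)\cap C(\overline D)$ satisfies $|\Delta u+H(\nabla u)|\le M$ in $D$, and that $|u(x)-u(y)|\le L|x-y|$ for $x\in\overline D$, $y\in\partial D$. Then $|\nabla u|\le L+2MR$.
\end{lem}

\begin{proof}
Let $\omega(t)=(L+2MR)t-Mt^2$. A positive maximum of $u(x)-u(y)-\omega(|x-y|)$ would be attained at distinct points of $D$, with $\nabla u(x)=\nabla u(y)$. Vary the two points together in the directions orthogonal to $x-y$, and oppositely along $x-y$. This gives $\Delta u(x)-\Delta u(y)\le4\omega''=-8M$, whereas this difference is at least $-2M$.
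\end{proof}

\begin{lem}\label{lsub}
Let $\underline u\le\overline u$ be a sub-solution and a super-solution of $(P)^+$, or of $(P)^-$, which belong to $C^2(\Om)\cap C(\overline\Om)$, are positive in $\Om$ and vanish on $\pO$. Then there is a solution between them.
\end{lem}

\begin{proof}
Write the equation as $-\Delta u=h(x,u)+\mu|\nabla u|^a$, and let $Tu$ be the truncation of $u$ to $[\underline u,\overline u]$. In a smooth domain $D\Subset\Om$, Schauder's theorem gives a solution of
\[
-\Delta u=h(x,Tu)-\arctan(u-Tu)+\mu\min\{|\nabla u|,n\}^a
\]
with boundary value $\overline u$ if $\mu\ge0$ and $\underline u$ if $\mu<0$. For large $n$, inspection of the extrema of $u-\overline u$ and $u-\underline u$ shows that $Tu=u$.

Let $\rho_D$ be the torsion function of $D$. If $\mu\ge0$, then $-\Delta u\ge-C$, so $\overline u-C\rho_D\le u\le\overline u$. If $\mu<0$, then likewise $\underline u\le u\le\underline u+C\rho_D$. The constants do not depend on $n$, so Lemma \ref{llip} shows that $|\nabla u|<n$ for large $n$. Finally, let $D$ exhaust $\Om$. Local compactness follows from Lemma \ref{lgrad}, or from linear estimates if $a\le1$ or $\mu=0$.
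\end{proof}

\begin{theorem}\label{tex}
Assume \eqref{c1}.
\begin{enumerate}
\item[\rm(i)] If $\mu\le0$ or $a\le1$, there is $\la^*>0$ such that $(P)^+$ has a solution for $\la>\la^*$ and none for $\la<\la^*$.
\item[\rm(ii)] If $1<a\le2$, then for every $\mu>0$ there is $\la>0$ for which $(P)^+$ has a solution.
\item[\rm(iii)] If $a>1$ and $\la$ is large, then $(P)^+$ has a solution for all sufficiently small $\mu>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=pg$.

(i), (iii) Let $h(t)=t+K\int_0^t\int_0^sk$ and $\underline u=h(\rho)$. Then $\nabla\underline u$ is bounded and
\[
-\Delta\underline u+p(d)g(\underline u)\le(1-K|\nabla\rho|^2)k(\rho)+c_0h'(\rho).
\]
For large $K$ the right-hand side tends to $-\infty$ at $\pO$. Hence $\underline u$ is a sub-solution for large $\la$, and the threshold can be taken the same for all $\mu\ge0$. Since $f$ is sublinear, a super-solution above $\underline u$ is $M\rho_m$ with $m=\mu^+$ and $M$ large in case (i). In case (iii) we use $M\rho$, with $M$ large and then $\mu$ small. Lemma \ref{lsub} gives existence.

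In case (i), a solution is a sub-solution for larger $\la$ and satisfies \eqref{lin}. So the admissible values of $\la$ form a half-line. If $\la\le1$, comparison with multiples of $\rho_m$ gives $\|u\|_\infty\le C+C\max_xf(x,\|u\|_\infty)$, whence $u\le C$. At a maximum point $p(d)g(u)\le\la f(x,u)$, and so $\la^*>0$.

(ii) For $\la\ge0$ and $h_n(x,s)=\min\{n,p(d)g(\max\{s,\rho\})\}$, consider
\begin{equation}\label{trunc}
-\Delta u=\mu|\nabla u|^a+\la f(x,\max\{u,\rho\})-h_n(x,u)\ \text{ in }\Om,\qquad u=0\ \text{ on }\pO.
\end{equation}
The constants in Steps 1 and 2 are independent of $n$.

\emph{Step 1: Lower bound.} We have $0\le h_n\le k(\rho)\le C/d$. Comparison with a multiple of $\int_0^\rho\int_s^Rk$, where $R={\rm diam}\,\Om$, gives $(-\Delta)^{-1}h_n\le Cd$. In particular $u\ge-Cd$. Testing with $\rho$,
\begin{equation}\label{test}
c_0\int_\Om u\le\int_\Om\big(\mu|\nabla u|^a+\la f(x,\max\{u,\rho\})\big)\rho\le c_0\int_\Om u+C.
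\end{equation}
The uniform Hopf inequality \cite[Lemma 3.2]{bc} states that $(-\Delta)^{-1}h\ge c\,d\int_\Om hd$ for bounded $h\ge0$. We can therefore fix $M>0$ such that every solution of \eqref{trunc} with $\int_\Om u=M$ satisfies $u\ge\rho$.

\emph{Step 2: Upper bounds when $\int_\Om u\le M$.} By Step 1, $\la$ and $\|u\|_{L^1}$ are bounded. Put $S=1+\max u$ and $\delta=\ep S^{-1/a'}$, with $\ep$ small. We have $\la f\le C_0S$, and Lemma \ref{lgrad} gives $|\nabla u|\le C(d^{-1/(a-1)}+S^{1/a})$. Thus $u\le C_\ep S^{1/a}$ in $\{d\ge\delta\}$. In the remaining strip,
\[
\psi=C_\ep S^{1/a}+KS(2\delta d-d^2),\qquad K=C_0+2,
\]
satisfies $-\Delta\psi-\mu|\nabla\psi|^a\ge KS-\mu(2K\ep)^aS>C_0S$ for small $\ep$. Hence $u\le\psi$ there, and $S\le1+C_\ep S^{1/a}+K\ep^2S$. This bounds $S$. Since $a\le2$, the proof of \eqref{lin} now gives $|u|\le Cd$.

\emph{Step 3: Conclusion.} By Lemma \ref{llip}, the solutions of Step 2 are bounded in $C^1(\overline\Om)$ for fixed $n$. Consider the Leray--Schauder degree of \eqref{trunc} on
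\[
\Big\{u\in C^1(\overline\Om):\ u|_{\pO}=0,\ \int_\Om u<M,\ \|u\|_{C^1}<R_n\Big\},
\]
with $R_n$ large. It is $0$ for large $\la$. It is $1$ for $\la=0$: if the right-hand side is multiplied by $t\in[0,1]$, all solutions satisfy $-Cd\le u\le0$, and Lemma \ref{llip} applies again. So there is a solution $(\la_n,u_n)$ with $\int_\Om u_n=M$, and $\rho\le u_n\le Cd$. By Lemma \ref{lgrad}, a subsequence converges to a solution of $(P)^+$ with some $\la\ge0$. The equation at a maximum point shows that $\la>0$.
\end{proof}

In a ball, superquadratic convection makes \eqref{c1} unnecessary.

\begin{theorem}\label{tball}
Let $a>2$, $\mu>0$, $f=f(u)$ and $\Om=B_R(0)$. Then $(P)^+$ has a solution for some $\la>0$ if and only if \eqref{c3} holds.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{tnon}(ii). Assume \eqref{c3}. Replacing $u$ by $\mu^{1/(a-1)}u$ and rescaling $f$ and $g$, we may take $\mu=1$. Our assumptions imply that $f$ is locally Lipschitz on $(0,\infty)$, with $0\le f'(s)\le f(s)/s$ a.e. We look for $u=y(t)$, $t=R-|x|$. For small $\ep$ and $\la\ge0$ we solve
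\[
y'=q,\qquad q'=\frac{N-1}{R-t}\,q-|q|^a-E(t),\qquad y(\ep)=\ep,\quad q(\ep)=1,
\]
where $E(t)=\la f(y)-p(t)g(y)$. As long as $q>0$, the function $E$ is nondecreasing.

\emph{Step 1: An upper bound while $q>0$.} Suppose that $y(t_0)=\sigma\ge\ep$ and $t>t_0$. On $[(t_0+t)/2,t]$ we have $q'\le-q^a/2+K$, where $K=C(R-t)^{-a'}+g(\sigma)p(t/2)$. Therefore $q(t)\le C(t-t_0)^{-1/(a-1)}+CK^{1/a}$. Integrating,
\begin{equation}\label{mod}
y(t)\le\sigma+Ct^\theta+Cg(\sigma)^{1/a}\int_0^tp^{1/a}\qquad\text{for every }\sigma\ge\ep,
\end{equation}
with $C$ independent of $\ep,\la,\sigma$. In particular, the solution continues until $q$ vanishes or $t$ reaches $R$.

\emph{Step 2: Shooting.} Let $\mathcal A$ be the set of $\la\ge0$ for which $q$ has a first zero $t_1<R$. In that case $E(t_1)>0$, for otherwise $q'\ge-q^a$ on $[\ep,t_1]$ and $q$ could not vanish. Thus $q'(t_1)<0$, the set $\mathcal A$ is open, and $0\notin\mathcal A$. All large $\la$ belong to $\mathcal A$, since $E\ge\la f(\ep)-p(\ep)g(\ep)$.

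For $\la_\ep=\inf\mathcal A$ we therefore have $q>0$ on $[\ep,R)$. If $\la_n\in\mathcal A$ tends to $\la_\ep$, the corresponding first zeros $t_n$ tend to $R$. By \eqref{mod}, $q_n'\ge-q_n^a-C$. Hence $q_n(t)\le(C+1)(t_n-t)$ on an interval of fixed length to the left of $t_n$. In the limit $q(t)=O(R-t)$. So $y(R-|x|)$ is $C^{1,1}$ at the origin, and it solves the equation classically in $B_{R-\ep}$.

\emph{Step 3: The limit $\ep\to0$.} Take $\la=\la_\ep$. On $[R/2,3R/4]$ we have $q'\le C-q^a/2-E(R/2)$. Since $q$ stays positive and $\int_0^\infty(q^a/2+K)^{-1}dq\to0$ as $K\to\infty$, we get $E(R/2)\le C$ uniformly in $\ep$. Hence $q'\ge-q^a-C$ on $[\ep,R/2]$, and $q\ge1/2$ on $[\ep,\ep+c]$. Thus $y(t)\ge\frac12\min\{t,c\}$, and the bound on $E(R/2)$ also bounds $\la_\ep$.

By Lemma \ref{lgrad}, a subsequence converges to a positive solution in $B_R$. It vanishes on the boundary by \eqref{mod}, and $\la>0$ as before.
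\end{proof}

\subsection{Rigidity: the behavior at the boundary}

\begin{theorem}\label{trig}
Let $a>2$, $\mu>0$ and $f=f(u)$. Assume $(R)$ and $\int_0^1p(t)g(t)\,dt=\infty$. If $(P)^+$ has a solution $u$, then $\Om$ is a ball and $u$ is radially symmetric.
\end{theorem}

The proof takes up this subsection and the next. We normalize $\mu=1$ as before. This preserves the hypotheses, since by monotonicity the integrability of $p(t)g(Kt)$ at $0$ does not depend on $K>0$. For functions on $\Om$, the symbols $o(1)$ and $\sim$ refer to $d(x)\to0$, or equivalently $u(x)\to0$. Put
\[
F(t,s)=p(t)g(s)-\la f(s),\quad h=F(d,u),\quad P=p(d)g(u),\quad Q=|\nabla u|,
\]
\[
\LL=\Delta+aQ^{a-2}\nabla u\cdot\nabla.
\]
The equation reads $\Delta u+Q^a=h$, and $F$ is nonincreasing in both variables. Near $\pO$ the function $h$ is locally Lipschitz, so $u\in W^{3,q}_{\rm loc}$ there for all $q<\infty$. Moreover $h\sim P$, and almost everywhere
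\begin{equation}\label{diff}
\LL u=h+(a-1)Q^a,\qquad
\LL\nabla u=\nabla h=p'(d)g(u)\nabla d-(\beta+o(1))\frac Pu\nabla u.
\end{equation}
We shall use that a $W^{2,q}_{\rm loc}$ function $Z$, $q>N$, with $\LL Z>0$ a.e.\ has no local maximum \cite[Theorem 9.6]{gt}.

Set
\[
\kappa_1=\frac{a-\alpha}{a+\beta},\qquad\kappa=\min\{\theta,\kappa_1\}\in(0,1),\qquad j=\frac{1-\kappa}\kappa.
\]
The inequalities $\kappa\le\theta$ and $\kappa\le\kappa_1$ are equivalent to
\begin{equation}\label{ind}
j+1\le(a-1)j,\qquad\alpha/\kappa+\beta\le aj.
\end{equation}

\begin{lem}\label{lprof}
There is a smooth positive function $U(t)$, defined for small $t>0$, such that as $t\to0$
\[
t^nU^{(n)}/U\to\kappa(\kappa-1)\cdots(\kappa-n+1)\qquad(n\ge1),
\]
and such that $A=-U''/(U')^a$ and $B=p\,g(U)/(U')^a$ satisfy $A+B\to1$. Moreover, $A\to0$ if $\kappa<\theta$, and $B\to0$ if $\kappa<\kappa_1$.
\end{lem}

\begin{proof}
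Put $A_0=\kappa(1-\kappa)t^{-2}W(\kappa W/t)^{-a}$ and $B_0=p(t)g(W)(\kappa W/t)^{-a}$. Replace $A_0$ by $0$ if $\kappa<\theta$, and $B_0$ by $0$ if $\kappa<\kappa_1$. The sum $A_0+B_0$ decreases from $\infty$ to $0$ as $W$ increases, so $A_0+B_0=1$ defines a $C^1$ function $W(t)$. Since $t^ap(t)\to0$, we have $W(t)\to0$. Differentiation gives
\[
\frac{tW'}W=\frac{(a-2)A_0+(a-\alpha+o(1))B_0}{(a-1)A_0+(a+\beta+o(1))B_0}\to\kappa.
\]
Thus $W$ is regularly varying of index $\kappa$. By the smooth variation theorem \cite[Theorem 1.8.2]{bgt}, there is a smooth $U\sim W$ whose derivatives have the stated limits. The functions $A$ and $B$ are regularly varying of indices $(a-1)(\theta-\kappa)$ and $(a+\beta)(\kappa_1-\kappa)$. So a discarded term tends to zero, while a retained one is asymptotic to $A_0$ or $B_0$.
\end{proof}

The function $G=U'\circ U^{-1}$ satisfies $sG'/G\to-j$ and $s^2G''/G\to j(j+1)$ as $s\to0$.

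\begin{lem}\label{lup}
We have $Q\le(1+o(1))G(u)$. Consequently $|\nabla U^{-1}(u)|\le1+o(1)$ and $u\le(1+o(1))U(d)$.
\end{lem}

\begin{proof}
Fix $\tau>0$ and $\alpha_1\in(\alpha,a)$. We take $\eta>0$ small depending on $\tau$, and then $s_0$ small depending on $\eta$. Let $\Gamma(s)=(1+Ms^\eta)G(s)$. On $(0,s_0]$ we have, uniformly in $M\ge0$,
\[
s\Gamma'/\Gamma=-j+O(\eta),\qquad s^2\Gamma''/\Gamma=j(j+1)+O(\eta).
\]
Choose $M$ so that $Q\le\Gamma(u-\ep)$ on $\{u=s_0\}$ for all $\ep\in(0,s_0/2)$. Let $K$ be the supremum of $Q/\Gamma(u-\ep)$ over $\{\ep<u\le s_0\}$, and suppose that $K\ge1+\tau$. Since $\Gamma(0+)=\infty$, it is attained at a point $x$ with $\ep<u(x)<s_0$. Write
\[
\sigma=u(x)-\ep=U(z),\qquad\Lambda=K(1+M\sigma^\eta),
\]
so that $Q(x)=\Lambda U'(z)$ and $\Lambda\ge1+\tau$.

Wherever $0<u-\ep\le\sigma$, we have $|\nabla U^{-1}(u-\ep)|\le\Lambda$. Following the segment from the nearest boundary point to $x$, we find $z\le\Lambda d(x)$. Hence $p(d)\le p(z/\Lambda)\le\Lambda^{\alpha_1}p(z)$. At $x$ we thus have
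\[
\frac P{Q^a}\le\Lambda^{\alpha_1-a}B(z),\qquad
\frac{jQ^{2-a}}\sigma=\Lambda^{2-a}A(z)+O(\eta),\qquad
\frac1d\le\Big(\frac1\kappa+\eta\Big)\frac Q\sigma.
\]
Now $\LL Q\ge-|\nabla h|$ and $\LL\Gamma(u-\ep)=\Gamma'\LL u+\Gamma''Q^2$. By \eqref{diff}, $\LL(Q-K\Gamma(u-\ep))$ is bounded below near $x$ by a continuous function whose value at $x$ is at least $Q^{a+1}/\sigma$ times
\[
(a-1)j-(j+1)\frac{jQ^{2-a}}\sigma-\Big(\frac\alpha\kappa+\beta-j\Big)\frac P{Q^a}-C\eta.
\]
By \eqref{ind}, this quantity is at least
\[
(a-1)j\big(1-\Lambda^{2-a}A(z)-\Lambda^{\alpha_1-a}B(z)\big)-C\eta,
\]
which is positive for small $\eta$ and $s_0$. But $Q-K\Gamma(u-\ep)$ has a local maximum at $x$, a contradiction. So $K<1+\tau$. Letting $\ep\to0$ gives $\limsup Q/G(u)\le1+\tau$.
\end{proof}

The failure of \eqref{c1} forces equality in these estimates.

\begin{lem}\label{lasy}
We have $u\sim U(d)$ and $\nabla u=U'(d)(\nabla d+o(1))$. Moreover, $|D^2u|\le CU'(d)^a$ near $\pO$.
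\end{lem}

\begin{proof}
\emph{Step 1: Rescaling.} Let $t_n=d(x_n)\to0$. Use orthonormal coordinates centered at the projection of $x_n$ on $\pO$, in which $x_n=t_ne_N$. Extend $u$ by zero and put $u_n(y)=u(t_ny)/U(t_n)$. In the rescaled domain,
\[
\nu_n\Delta u_n+|\nabla u_n|^a=h_n,\qquad
\nu_n=t_n^{a-2}U(t_n)^{1-a},\quad h_n(y)=\Big(\frac{t_n}{U(t_n)}\Big)^ah(t_ny).
\]
Here $\kappa(1-\kappa)\nu_n\sim\kappa^aA(t_n)$. Along a subsequence, $\nu_n\to\nu\ge0$ and $B(t_n)\to b$. By Lemma \ref{lprof}, the function $V(t)=t^\kappa$ satisfies
\[
\nu V''+(V')^a=E:=b\,(V')^a.
\]
By Lemma \ref{lup} we may also assume that $u_n\to v$ locally uniformly, with $0\le v\le V(y_N)$ in $\{y_N\ge0\}$.

Suppose that $\phi$ is smooth and that $v-\phi$ has a local maximum at $y$, relative to the \emph{closed} half-space. Then
\begin{equation}\label{visc}
\nu\Delta\phi(y)+|\nabla\phi(y)|^a\ge E(y_N+\sigma)\qquad\text{for all }\sigma>0.
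\end{equation}
Indeed, we may assume that the maximum is strict. Then $u_n-\phi$ has local maxima, relative to the closed rescaled domains, at points $y^n\to y$. These are interior points by Lemma \ref{ltouch}. At $t_ny^n$ we have $d\le t_n(y_N+\sigma)$ and $u\le U(t_n(y_N+\sigma))$ for large $n$. So $\liminf h_n(y^n)\ge E(y_N+\sigma)$, and \eqref{visc} follows.

\emph{Step 2: $v=V(y_N)$.} On the cylinder $\{|y'-z'|\le1,\ 0\le y_N\le T\}$ consider
\[
\phi=(1-\eta)V(y_N+\sigma)+\eta\psi,\qquad0<\sigma<1.
\]
If $\nu>0$, take $T\le1$ and $\psi=c(|y'-z'|^2-Ny_N^2)$, with $c$ so small that $\nu\Delta\psi+|\nabla\psi|^a<0$. By convexity, \eqref{visc} fails at every point of the cylinder. If $\nu=0$, take any $T$ and $\psi=K|y'-z'|^2$. Then $|\nabla\phi|<V'(y_N+\sigma)$ for small $\eta$, uniformly in $\sigma$, and \eqref{visc} fails again.

In both cases $v-\phi$ attains its maximum on the union $S$ of the top and the lateral surface. Compare with the value at $(z',0)$ and let $\sigma\to0$. We obtain a point of $S$ where $0\le V-v\le\eta(V-\psi)$. Letting $\eta\to0$, we find $y\in S$ with
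\[
v(y)=V(y_N),\qquad\psi(y)\le T^\kappa.
\]
If $\nu=0$, let $K\to\infty$. This gives $v(z',T)=V(T)$ for all $z'$ and $T$. If $\nu>0$, choose $T$ so small that $c(1-NT^2)>T^\kappa$. Then $y_N=T$, so $v$ touches $V$ at an interior point. In $\{v>0\}$, Lemma \ref{lup} and elliptic estimates give $v\in W^{2,q}_{\rm loc}$ and $\nu\Delta v+|\nabla v|^a\ge E(y_N)$. The strong maximum principle yields $v=V$. Hence $u\sim U(d)$.

\emph{Step 3: Derivatives.} In $B_{1/2}(e_N)$ the gradients of $u_n$ and $h_n$ are now bounded, while $h_n\to E$ and $w_n=u_n-V\to0$ uniformly. Let $\LL_n=\nu_n\Delta+a|\nabla u_n|^{a-2}\nabla u_n\cdot\nabla$. Then $|\LL_n\nabla w_n|\le C$, and the uniform convexity of $|\xi|^a$ gives
\[
\LL_nw_n=|\nabla V|^a-|\nabla u_n|^a+a|\nabla u_n|^{a-2}\nabla u_n\cdot\nabla w_n+o(1)\ge c|\nabla w_n|^a-o(1).
\]
Suppose that $\partial_ew_n(e_N)\ge2\tau>0$ along a subsequence, for some unit vector $e$. Take $C_1$ large, then $K$ large, then $n$ large. The function $Z=\partial_ew_n+Kw_n-C_1|y-e_N|^2$ has an interior maximum, at which $\partial_ew_n>\tau$. Near that point $\LL_nZ\ge Kc\tau^a/2-C>0$, which is impossible. This proves the formula for $\nabla u$. By Schauder estimates we also have
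\begin{equation}\label{ctwo}
u_n\to V(y_N)\ \text{ in }C^2(B_{1/4}(e_N))\qquad\text{if }\ \liminf A(t_n)>0.
\end{equation}
Finally, $r=cU'(d(x))^{1-a}\le d(x)/2$ for small $c$, because $A$ is bounded. In $B_1$ the function $\tilde u(y)=(u(x+ry)-u(x))/(rU'(d(x)))$ has bounded gradient, and $\Delta\tilde u+c|\nabla\tilde u|^a$ is bounded in the Lipschitz norm. Hence $|D^2\tilde u(0)|\le C$, which is the last assertion.
\end{proof}

It follows that $Q\sim\kappa u/d$, $h/Q^a=B(d)+o(1)$ and $jQ^{2-a}/u=A(d)+o(1)$. Thus, for any $\Phi\in C^2$,
\begin{equation}\label{comp}
\LL\Phi(u)=Q^a\big[(a-1+B+o(1))\Phi'(u)+(A/j+o(1))\,u\Phi''(u)\big],
\end{equation}
where the terms $o(1)$ do not depend on $\Phi$. Since $1/j\le a-2$, we have near $\pO$, for $0<\gamma<1$,
\begin{equation}\label{bar}
\LL u\ge Q^a,\quad\LL u^\gamma\ge\frac\gamma2u^{\gamma-1}Q^a,\quad\LL\ln u>0,\quad uQ^{a-2}\ge c,\quad dQ^{a-1}\ge c.
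\end{equation}

\subsection{Rigidity: moving planes}

\begin{proof}[Proof of Theorem \ref{trig}]
Fix a direction, say $e_1$. Let $T_\ell=\{x_1=\ell\}$, $\Sigma_\ell=\Om\cap\{x_1>\ell\}$ and $\ell_0=\max_{\overline\Om}x_1$. Let $x^\ell$ be the reflection of $x$ in $T_\ell$. Consider the conditions
\begin{enumerate}
\item[(a)] $x^\ell\in\Om$ for every $x\in\overline\Om$ with $x_1>\ell$;
\item[(b)] $\partial_1d<0$ on $\pO\cap T_\ell$.
\end{enumerate}
The set of $\ell<\ell_0$ satisfying both is open and contains all $\ell$ close to $\ell_0$. After a translation, (a) and (b) hold for $0<\ell<\ell_0$, and one of them fails for $\ell=0$.

\medskip
\emph{Step 1: The planes reach $\ell=0$.} Let $\ell>0$ and $x\in\Sigma_\ell$. A point $y$ with $|y-x^\ell|<d(x)$ belongs to $B_{d(x)}(x)$ if $y_1\ge\ell$, and is the reflection of a point of $\Sigma_\ell$ otherwise. Using also continuity at $\ell=0$, we get
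\begin{equation}\label{dist}
d(x^\ell)\ge d(x)\qquad\text{in }\Sigma_\ell,\ \ell\ge0.
\end{equation}
Put $w_\ell(x)=u(x^\ell)-u(x)$. If $w_\ell\ge0$ in $\Sigma_\ell$, then \eqref{dist}, the monotonicity of $F$ and the convexity of $|\xi|^a$ give $\LL w_\ell\le0$.

By (a), the segment $[x^\ell,x]$ lies in $\Om$. So Lemma \ref{lasy} shows that $w_\ell\ge0$ for $\ell$ close to $\ell_0$. Suppose that $w_\ell\ge0$ for some $\ell>0$. By (a), the strong maximum principle and Hopf's lemma, $w_\ell>0$ on $\overline\Om\cap\{x_1>\ell\}$ and $\partial_1u<0$ on $\Om\cap T_\ell$. By (b) and Lemma \ref{lasy}, $\partial_1u<0$ in $\Om\cap\{|x_1-\ell|<\delta\}$ for some $\delta>0$. It follows that $w_{\ell'}\ge0$ for $\ell'$ near $\ell$. Hence $w_\ell\ge0$ for all $\ell\ge0$, and $\partial_1u\le0$ in $\Om\cap\{x_1\ge0\}$.

Write $w,\Sigma,T$ for $w_0,\Sigma_0,T_0$. If $w$ vanishes somewhere in $\Sigma$, it vanishes on a component $\Sigma'$. The union of $\Sigma'$, its reflection and $\overline{\Sigma'}\cap T\cap\Om$ is then open and closed in $\Om$. So $\Om$ and $u$ are symmetric about $T$. In Steps 2--4 we assume that $w>0$ in $\Sigma$ and reach a contradiction.

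\medskip
\emph{Step 2: A one-sided bound.} Let $\Phi_0(s)=G(s)^2/s$, so that $\Phi_0(u)\sim Q^2/u\sim\kappa Q/d$. We claim that
\begin{equation}\label{ridge}
\partial_1u\le o(1)\,|x_1|\,\Phi_0(u)\qquad\text{in }\Om\cap\{x_1\le0\}.
\end{equation}
For $x_1\le0$ we have $\partial_1u\le C|x_1|$ on compact subsets of $\Om$, since $\partial_1u\le0$ on $T$. We also have $\partial_1d\le C|x_1|$ in $\Om$ near $\pO$. Indeed, when $|x_1|$ is small, the segment from $x$ to its projection $\hat x$ on $T$ contains a point where $\partial_1d\le0$. This follows from \eqref{dist} if $\hat x\in\Om$, and from the mean value theorem otherwise.

Fix $\tau>0$ and let $\mathcal E=\{x_1<0,\ \partial_1u>\tau|x_1|\Phi_0(u)\}$. As $d\to0$ in $\mathcal E$, Lemma \ref{lasy} gives
\[
c\tau|x_1|/d\le\partial_1d+o(1)\le C|x_1|+o(1).
\]
Therefore $x_1=o(d)$ and $\partial_1d\to0$. Moreover, $\partial_{11}u\le-\tau\Phi_0(u(x))$ somewhere on $[x,\hat x]$. After rescaling, this is a second derivative bounded above by $-\tau\kappa^2+o(1)$, in a direction which becomes tangential. That is incompatible with the convergence in \eqref{ctwo}. Hence, as $d\to0$ in $\mathcal E$,
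\[
A(d)\to0,\qquad B(d)\to1,\qquad uQ^{a-2}\to\infty.
\]

Let $\Phi(s)=(\tau+Ms)\Phi_0(s)$ and $\Theta=(\ep-x_1)\Phi(u)$, with $M,\ep>0$. Uniformly in $M$, we have $-C\le s\Phi'/\Phi\le-2j+o(1)$ and $s^2|\Phi''|\le C\Phi$. So in $\mathcal E$, by \eqref{comp},
\[
\LL\Theta=(\ep-x_1)\LL\Phi(u)-\partial_1u\,\big(2\Phi'+aQ^{a-2}\Phi\big)\le-(2aj-o(1))\frac{Q^a}u\,\Theta.
\]
On the other hand, \eqref{diff}, the definition of $\mathcal E$ and $\beta\le aj$ give in $\mathcal E$
\[
\LL\partial_1u\ge-C|x_1|\frac{Q^a}d-(\beta+o(1))\frac{Q^a}u\,\partial_1u\ge-(aj+o(1))\frac{Q^a}u\,\partial_1u.
\]
Fix $s_0$ so that both terms $o(1)$ are less than $aj/3$ for $u\le s_0$. Then fix $M$, independent of $\ep$, so that $\partial_1u\le\Theta$ on $\{u=s_0,\ x_1\le0\}$.

The quotient $\partial_1u/\Theta$ is nonpositive on $T$ and tends to zero at $\pO$. If its supremum $K$ over $\{x_1\le0,\ 0<u\le s_0\}$ exceeded $1$, it would be attained at a point of $\mathcal E\cap\{u<s_0\}$. Near that point $\LL(\partial_1u-K\Theta)>0$, which is impossible. So $\partial_1u\le\Theta$. Letting $\ep\to0$ proves \eqref{ridge}, since $\tau$ is arbitrary.

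\medskip
\emph{Step 3: A lower bound for $w$.} Fix $0<\gamma<\kappa$. We claim that
\begin{equation}\label{low}
w\ge c\,x_1^{2+\gamma}\qquad\text{in }\overline\Sigma.
\end{equation}
Let $\psi=x_1^2(u^\gamma+x_1^\gamma)$, and let $s_0<1$ be small. By Hopf's lemma there is $\eta\in(0,1)$ with $w\ge\eta\psi$ in $\Sigma\cap\{u\ge s_0\}$. The function $Z=w-\eta\psi-\ep\ln u$ tends to $+\infty$ at $\pO$, and it is nonnegative on the rest of the boundary of $\Sigma\cap\{u<s_0\}$.

Suppose that $Z$ has a negative minimum at an interior point $x$ of this set, and put $m=-\partial_1u(x)\ge0$. From $\partial_1Z(x)=0$ we get $m\le(\partial_1u)(x^0)+Cx_1$. We use \eqref{ridge} at $x^0$ if $u(x^0)$ is small, and the bound on compact sets otherwise. Since $u(x^0)\ge u(x)$ and $\Phi_0$ decreases from $\Phi_0(0+)=\infty$, we obtain
\[
m\le o(1)\,x_1Q^2/u\quad\text{at }x,
\]
uniformly in $\eta$ and $\ep$. By \eqref{bar},
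\begin{align*}
\LL\psi&\ge\frac\gamma2x_1^2u^{\gamma-1}Q^a-CQ^{a-2}m\,x_1(u^\gamma+x_1^\gamma)\\
&=x_1^2u^{\gamma-1}Q^a\Big[\frac\gamma2-C\frac{mu}{x_1Q^2}\Big(1+\frac{x_1^\gamma}{u^\gamma}\Big)\Big].
\end{align*}
If $x_1\le u$, the last term in the bracket is $o(1)$. If $x_1>u$, it is at most $2Cm/Q^2\le2C/Q=o(1)$. Thus $\LL\psi(x)\ge0$ if $s_0$ is small. Then $\LL Z(x)<0$, which is impossible at a minimum. Letting $\ep\to0$ proves \eqref{low}.

\medskip
\emph{Step 4: The corner.} By \eqref{low}, condition (a) holds for $\ell=0$, so (b) fails. In view of \eqref{dist}, there is $x_*\in\pO\cap T$ with $\partial_1d(x_*)=0$. Put $\tilde d(x)=d(x^0)$. Near $x_*$ we can write $\tilde d-d=x_1J$, where $J$ is smooth, even in $x_1$, nonnegative on $\overline\Sigma$, and equal to $-2\partial_1d$ on $T$.

We have $J(x_*)=0$ and $\nabla J(x_*)=0$. Indeed, the derivative along $e_1$ vanishes by evenness. The derivatives along $\pO\cap T$ vanish by minimality. The derivative along $\nabla d(x_*)$, which is tangent to $T$, vanishes because $D^2d\,\nabla d=0$.

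For small $\delta$, choose $\xi\in\pO$ with $\xi_1=2\delta$ and $|\xi-x_*|\le3\delta$. Let $D=\Om\cap B_\delta(\xi)$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $0\le t\le1$ put
\[
\varphi(x)=\chi\Big(\frac{x-\xi}\delta\Big)\big(\tilde d(x)-d(x)\big),\qquad
\sigma_t(x)=x-t\varphi(x)\nabla\tilde d(x).
\]
Since $\tilde d-d$ vanishes to third order at $x_*$, we have in $D$
\[
|D\sigma_t-I|\le C\delta^2,\qquad|D^2\sigma_t|\le C\delta,\qquad
\tilde d\circ\sigma_t=\tilde d-t\varphi\ge d.
\]
Let $v(x)=u(x^0)$ and $v_t=v\circ\sigma_t$. Since $U'$ is decreasing, Lemma \ref{lasy} gives $|\nabla v|\le CQ(x)$ and $|D^2v|\le CQ(x)^a$ at $\sigma_t(x)$. Also $Q\le C\delta Q^a$ in $D$, by \eqref{bar}. The chain rule therefore yields
\[
\Delta v_t+|\nabla v_t|^a\le F(d,v_t)+C_1\delta^2Q^a\qquad\text{in }D.
\]

Suppose that $v_t\ge u$ in $D$. Then $\LL(v_t-u)\le C_1\delta^2Q^a$. By \eqref{bar}, the function $v_t-u-C_1\delta^2u-\ep\ln u$ has no interior minimum, and it tends to $+\infty$ at $\pO$. On $\Om\cap\partial B_\delta(\xi)$ we have $v_t-u=w\ge c\delta^{2+\gamma}$. Letting $\ep\to0$, we find
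\[
v_t-u\ge c\delta^{2+\gamma}-C\delta^2U(\delta)\qquad\text{in }\overline D.
\]
As $\gamma<\kappa$, we can fix $\delta$ so that the right-hand side is positive. The map $t\mapsto v_t\in C(\overline D)$ is continuous. Hence the set of $t\in[0,1]$ with $v_t\ge u$ is open and closed, and it contains $0$. We conclude that $v_1>u$ in $\overline D$. But $\tilde d(\sigma_1(\xi))=d(\xi)=0$, so $v_1(\xi)=0=u(\xi)$. This is the desired contradiction.

\medskip
\emph{Step 5: Conclusion.} In every direction, $\Om$ and $u$ have a hyperplane of symmetry. All these hyperplanes pass through the centroid of $\Om$, so $\Om$ and $u$ are rotationally invariant. Since the segments $[x^0,x]$, $x\in\Sigma$, lie in $\Om$, the domain is a ball.
\end{proof}

\section{The problem $(P)^-$}

We return to the standing assumptions: $f$ may depend on $x$, and $(R)$ is not required.

\subsection{A nonexistence result}

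\begin{theorem}\label{tnonm}
Let $a>2$ and suppose that $(P)^-$ has a solution. If $\mu<0$, then \eqref{c3} holds. If $\mu>0$, then \eqref{c4} holds.
\end{theorem}

\begin{proof}
For $\mu<0$, apply Lemma \ref{lroot} to $u$. For $\mu>0$ we use the H\"older estimate of \cite{clp}, in the integral form of \cite{dp}. Let $B_{2r}(x)\subset\Om$ and let $\chi$ be a cut-off function between $B_r(x)$ and $B_{2r}(x)$. Testing with $\chi^{a'}$ and using Young's inequality,
\begin{equation}\label{morrey}
\int_{B_r(x)}\Big(\frac\mu2|\nabla u|^a+p(d)g(u)+\la f\Big)\le C\mu^{-1/(a-1)}r^{N-a'}.
\end{equation}
So the mean of $|\nabla u|$ over $B_r(x)$ is at most $C\mu^{-1/(a-1)}r^{\theta-1}$. By Morrey's theorem \cite[Theorem 7.19]{gt}, the oscillation of $u$ on $B_{d(x)/8}(x)$ is at most $C\mu^{-1/(a-1)}d(x)^\theta$. Summing along the segment to the nearest boundary point gives
\begin{equation}\label{hold}
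u\le Kd^\theta,\qquad K=C(N,a)\,\mu^{-1/(a-1)}.
\end{equation}
Take $d(x)=3r$ and $t=4r\max\{1,K^{1/\theta}\}$. Then $p(d)g(u)\ge p(t)g(t^\theta)$ in $B_r(x)$, and \eqref{morrey} yields \eqref{c4}.
\end{proof}

\subsection{Existence results}

Part (iii) below is included for completeness. For $a<1$, and for $a=1$ in a ball, it is contained in \cite[Theorems 3.2 and 3.3]{dgr}.

\begin{theorem}\label{texm}
Let $\la>0$.
\begin{enumerate}
\item[\rm(i)] If $a>2$ and \eqref{c3} holds, then $(P)^-$ has a solution for every $\mu<0$.
\item[\rm(ii)] If $a>2$ and \eqref{c4} holds, there is $\mu^*\in(0,\infty)$ such that $(P)^-$ has a solution if and only if $\mu\le\mu^*$.
\item[\rm(iii)] If $a\le1$ and \eqref{c2} holds, then $(P)^-$ has a solution for every $\mu\in\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $a$ and $\mu$, the function $\ep\rho$ is a sub-solution for small $\ep$. By Lemma \ref{lsub}, it suffices to find a super-solution $\overline u\ge c\rho$ which vanishes on $\pO$.

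(i) The function $\tilde p(t)=\frac2t\int_{t/2}^tp$ is $C^1$ and nonincreasing, and $p(t)\le\tilde p(t)\le p(t/2)$. Define $h$ by $\int_0^{h(t)}g^{-1/a}=\int_0^t\tilde p^{1/a}$. Then $h$ is increasing, concave and $C^2$ for $t>0$, with $(h')^a=\tilde p\,g(h)$. For $\overline u=Mh(\rho)$ and $M\ge1$,
\[
-\Delta\overline u+|\mu||\nabla\overline u|^a\ge Mc_0h'(\rho)+|\mu|M^a|\nabla\rho|^ap(d)g(\overline u).
\]
Let $M$ be large. Near $\pO$, the last term dominates $p(d)g(\overline u)$. Elsewhere, half of the first term does so. The other half dominates $\la f(x,\overline u)$, by sublinearity.

(ii) For $\overline u=M\rho^\theta$ and $M\ge1$ we have
\[
-\Delta\overline u\ge cM\rho^{-a'},\qquad
p(d)g(\overline u)\le C\rho^{-a'},\qquad
|\nabla\overline u|^a\le CM^a\rho^{-a'}.
\]
So $\overline u$ is a super-solution if $M$ is large and then $\mu>0$ is small.

Let $m=\inf_{x,s}\big(p(d(x))g(s)+\la f(x,s)\big)>0$. A solution with $\mu>0$ satisfies $u\ge m\rho/c_0$, and it is a super-solution for all smaller $\mu$. By \eqref{morrey} on a fixed ball, $m\le C\mu^{-1/(a-1)}$. Hence the supremum $\mu^*$ of the admissible values is finite. As $\mu\uparrow\mu^*$, the bounds $m\rho/c_0\le u\le Cd^\theta$ are uniform, by \eqref{hold}. Lemma \ref{lgrad}, applied to $\mu^{1/(a-1)}u$, allows us to pass to the limit and gives a solution for $\mu=\mu^*$.

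(iii) We may assume $\mu>0$. Define $h$ by $\int_0^{h(t)}1/g=\int_0^t\int_s^Rp$, where $R={\rm diam}\,\Om$. On $(0,R)$ we have $h'>0$ and $-h''\ge p\,g(h)$. For $\overline u=Mh(\rho_\mu)$ and $M\ge1$,
\[
-\Delta\overline u-\mu|\nabla\overline u|^a\ge Mc_\mu h'(\rho_\mu)+M|\nabla\rho_\mu|^2p(d)g(\overline u)-\mu,
\]
and we conclude as in (i).
\end{proof}

\subsection{An application}

For pure powers, the preceding theorems, together with \eqref{c2} for $\mu=0$, decide every superquadratic case.

\begin{corollary}
Let $a>2$, $f=f(u)$, $p(t)=t^{-\alpha}$ and $g(s)=s^{-\beta}$, with $\alpha\ge0$ and $\beta>0$.
\begin{enumerate}
\item[\rm(i)] For $\mu\le0$, problem $(P)^+$ has a solution for some $\la>0$ if and only if $\alpha+\beta<1$.
\item[\rm(ii)] If $\Om$ is not a ball, then $(P)^+$ has a solution for some $\la,\mu>0$ if and only if $\alpha+\beta<1$.
\item[\rm(iii)] If $\Om$ is a ball and $\mu>0$, then $(P)^+$ has a solution for some $\la>0$ if and only if $\alpha<a$. If in addition $\alpha+\beta\ge1$, then every solution is radial and is comparable to $d^\kappa$, where
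\[
\kappa=\min\Big\{\frac{a-2}{a-1},\frac{a-\alpha}{a+\beta}\Big\}.
\]
\item[\rm(iv)] Let $\la>0$. For $\mu<0$, problem $(P)^-$ has a solution if and only if $\alpha<a$, and for $\mu=0$ if and only if $\alpha<2$. It has a solution for some $\mu>0$ if and only if $(a-1)\alpha+(a-2)\beta\le a$.
\end{enumerate}
\end{corollary}

The estimate in (iii) follows from Lemma \ref{lasy}, because the function $W$ in the proof of Lemma \ref{lprof} is now a multiple of $t^\kappa$.

\begin{thebibliography}{99}\small

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{bc} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, \emph{Boll. Unione Mat. Ital.} (8) 1-B (1998), 223--262.

\bibitem{caf} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries, Part I, \emph{Rev. Mat. Iberoamericana} 3 (1987), 139--162.

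\bibitem{clp} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, H\"older estimates for degenerate elliptic equations with coercive Hamiltonians, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4511--4536.

\bibitem{dp} A. Dall'Aglio and A. Porretta, Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3017--3039.

\bibitem{dgr} L. Dupaigne, M. Ghergu and V. R\u adulescu, Singular elliptic problems with convection term in anisotropic media, arXiv:math/0606165 (theorem numbers refer to this version). See also: Lane--Emden--Fowler equations with convection and singular potential, \emph{J. Math. Pures Appl.} 87 (2007), 563--581.

\bibitem{fps} R. Filippucci, P. Pucci and Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton--Jacobi equations, arXiv:1906.05161.

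\bibitem{gr1} M. Ghergu and V. R\u adulescu, Multiparameter bifurcation and asymptotics for the singular Lane--Emden--Fowler equation with convection term, arXiv:math/0502177.

\bibitem{gr2} M. Ghergu and V. R\u adulescu, On a class of sublinear singular elliptic problems with convection term, \emph{J. Math. Anal. Appl.} 311 (2005), 635--646.

\bibitem{gnn} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{il} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{ll} J.-M. Lasry and P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, \emph{Math. Ann.} 283 (1989), 583--630.

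\bibitem{le} P. Le, Boundary estimates for singular elliptic problems involving a gradient term, arXiv:2508.07360.

\bibitem{lz} B. Li and Z. Zhang, Boundary behavior of solutions to a singular Dirichlet problem with a nonlinear convection, \emph{Electron. J. Differential Equations} 2015, No. 19.

\bibitem{lions} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Analyse Math.} 45 (1985), 234--254.

\bibitem{modica} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{nik} S. E. Nikitin, Boundary gradient asymptotics for superquadratic viscous Hamilton--Jacobi equations via optimal control, arXiv:2611.27484.

\bibitem{pqs} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.

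\bibitem{pv} J. Pozuelo and S. Verzellesi, Serrin problems with vertical boundary behavior, arXiv:2607.18952.

\bibitem{serrin} J. Serrin, A symmetry problem in potential theory, \emph{Arch. Rational Mech. Anal.} 43 (1971), 304--318.

\bibitem{wan} H. Wan, Existence and asymptotic behavior of a unique solution to a singular Dirichlet boundary-value problem with a convection term, \emph{Electron. J. Differential Equations} 2015, No. 57.

\end{thebibliography}

\end{document}
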